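# The aperiodic Domino problem for three-dimensional subshifts of finite type is $\Pi^0_1$-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** The aperiodic Domino problem asks whether a given subshift contains a configuration with no nonzero period. For subshifts of finite type (SFTs) it is known to be $\Pi^0_1$-complete in dimension 2 and $\Sigma^1_1$-complete in dimension at least 4. We settle the remaining case: in dimension 3 it is $\Pi^0_1$-complete. This follows from a dichotomy. Either finitely many periods account for all configurations of a $\mathbb Z^3$ SFT, or some configuration breaks every period within a computable distance of the origin. We also prove that every $\mathbb Z^d$ subshift with no aperiodic configuration has pattern complexity $\exp(O(n^{d-1}))$. These results prove the conjectures of Callard and Hellouin de Menibus on this problem.

## 1. Introduction

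Let $A$ be a finite alphabet and $x\in A^{\mathbb Z^d}$. A vector $v$ is *broken at* $u$ if $x(u+v)\neq x(u)$. A *period* of $x$ is a nonzero vector that is broken nowhere, and $x$ is *aperiodic* if it has no period. The *aperiodic Domino problem* (AD) asks whether a given subshift contains an aperiodic configuration.

### Previous results

Grandjean, Hellouin de Menibus and Vanier [GHV] proved that AD is $\Pi^0_1$-complete in dimension 2. They showed that the breaks of periods in a two-dimensional subshift can be gathered in concentric balls of computable radii, and that this fails for general subshifts in dimension 3.

Callard and Hellouin de Menibus [CH] proved that AD is $\Sigma^1_1$-complete for sofic and effective subshifts when $d\ge3$, and for SFTs when $d\geq4$. They left $\mathbb Z^3$ SFTs as their main open problem. To my knowledge, the best bounds for that case have remained theirs: it is $\Pi^0_1$-hard and lies in $\Sigma^1_1$. They made three conjectures.

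1. AD for $\mathbb Z^3$ SFTs lies in the arithmetical hierarchy.
2. A $\mathbb Z^3$ SFT with an aperiodic configuration has a "center of aperiodicity". Around it, each vector is broken within a distance depending on the length of the vector, the alphabet size and the size of the forbidden patterns.
3. Every $\mathbb Z^d$ subshift $X$ with $h_{d-1}(X)=\infty$ has an aperiodic configuration.

Here $h_{d-1}(X)=\limsup_n n^{-(d-1)}\log \mathcal N_X(n)$, where $\mathcal N_X(n)$ counts the patterns of $X$ on a cube of side $n$. The third statement was known for $d=2$ by [GHV], and for sofic subshifts by [CH].

### New results

Call a subshift *uniformly periodic* if there is a finite set $F$ of nonzero vectors such that each of its configurations has a period in $F$. Call a configuration *effectively aperiodic* if there is a computable function $\rho$ such that every $v\ne0$ is broken within distance $\rho(|v|)$ of the origin.

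**Theorem 1.**

1. There is an algorithm that, given a $\mathbb Z^3$ SFT $X$, halts if and only if $X$ is uniformly periodic, and then outputs a suitable set $F$.
2. Every $\mathbb Z^3$ SFT either is uniformly periodic or contains an effectively aperiodic configuration.

**Corollary 2.** AD for $\mathbb Z^3$ SFTs is $\Pi^0_1$-complete.

This proves the first conjecture in its strongest form. It shows that the threshold $d\geq 4$ of [CH] is optimal, and it completes their classification. In the table, AD is complete for the class shown.

| | finite type | sofic | effective |
|---|---|---|---|
| $d=2$ | $\Pi^0_1$ | $\Pi^0_1$ | $\Pi^0_1$ |
| $d=3$ | $\Pi^0_1$ **(new)** | $\Sigma^1_1$ | $\Sigma^1_1$ |
| $d\ge4$ | $\Sigma^1_1$ | $\Sigma^1_1$ | $\Sigma^1_1$ |

There are finitely many SFTs with a given alphabet size and size of forbidden patterns, so one computable $\rho$ serves them all. Hence Theorem 1 also proves the second conjecture. We do not claim that a program for $\rho$ can be computed from these two parameters.

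The third conjecture follows from a separate result. Take $A\subset\mathbb Z$ and write $\partial_vf(u)=f(u+v)-f(u)$.

**Theorem 3.** Let $X\subseteq A^{\mathbb Z^d}$ be any subshift with no aperiodic configuration. Then there are nonzero vectors $p_1,\dots,p_k$ such that $\partial_{p_1}\cdots\partial_{p_k}x=0$ for all $x\in X$. Consequently $h_{d-1}(X)<\infty$.

### Method

We study configurations in which every large ball has a period from a fixed finite set. Section 3 shows that their defects, meaning the places where they are not triply periodic, are organized along lines and planes. If these are all parallel to one plane, the configuration is a stack of periodic layers. Otherwise we cut out two wedges of defects and paste them into a periodic background, which gives an aperiodic stack of periodic layers. Section 4 treats such stacks by pumping. Section 5 deduces Theorem 1 by compactness.

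Two ideas come from [GHV]: sliding a pattern along a local period, and descending through nested centers. The use of difference operators on integer-valued configurations follows Kari and Szabados [KS]. Apart from standard general facts, the only external result used in the proofs is Berger's theorem, for the hardness part of Corollary 2.

## 2. Notation

Distances are taken in the supremum norm $|\cdot|$, and $B(z,R)$ is the closed ball in the integer lattice. The standard basis vectors are $e_i$. We assume $A\subset\mathbb Z$, and we use the words "broken" and "period" for all integer-valued functions. The operators $\partial_v$ commute. Walking from $u$ to $u+v$ gives the following telescoping principle.

> **(T)** If $v=\sum n_iv_i$ with $n_i\in\mathbb Z$, and $v$ is broken at $u$, then some $v_i$ is broken within distance $\sum|n_i||v_i|$ of $u$.

In Sections 2–5, $X$ is a $\mathbb Z^3$ SFT. We present it by an integer $r\ge1$ and a list of allowed patterns on $B(0,r)$. The balls $B(z,r)$ are called *windows*. A function belongs to $X$ if and only if it shows an allowed pattern on every window.

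A *frame* is a finite set $P\subset\mathbb Z^3\setminus\{0\}$ of pairwise non-parallel vectors that spans $\mathbb R^3$. Define
$$X[P,R]=\{x\in X:\ \forall z\in\mathbb Z^3\ \exists p\in P,\ \ \partial_px=0\text{ on }B(z,R)\}.$$
This is an SFT, computable from $X$, $P$ and $R$. It decreases as $R$ grows.

Fix a frame $P$. The following data are computable from $X$ and $P$.

- $\mathcal L$ is the set of planes spanned by two elements of $P$.
- $N\ge1$ is an integer such that, with $\Lambda=N\mathbb Z^3$, the group generated by $S$ contains $\Lambda\cap\operatorname{span}_{\mathbb R}S$ for every $S\subseteq P$. It exists because that group has finite index in $\mathbb Z^3\cap\operatorname{span}_{\mathbb R} S$.
- For $L\in\mathcal L$, the *height* $h_L:\mathbb Z^3\to\mathbb Z$ is a surjective homomorphism with kernel $L\cap\mathbb Z^3$. Its level sets are the *$L$-layers*.
- $t\ge2$ is an integer with $t>|h_L(v)|$ for all $L\in\mathcal L$ and all $v\in P\cup B(0,2r)$. In particular, every window lies in $t$ consecutive $L$-layers.

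For $L\in\mathcal L$, let $Y_L$ be the set of all $x\in X$ with the following property:

> For any $t$ consecutive $L$-layers, there is $p\in P\cap L$ such that $\partial_{Np}x=0$ on those layers.

The set $Y_L$ is closed and shift-invariant.

## 3. From local periodicity to layers

**Proposition 4.** From $X$ and $P$ one can compute $R=R(X,P)$ such that either $X[P,R]\subseteq\bigcup_{L\in\mathcal L}Y_L$, or some $Y_L$ contains an aperiodic configuration.

The proof occupies this section.

### 3.1 Constants

Let $\mathcal V=\mathcal L\cup\{\mathbb Rp:p\in P\}$. Choose an integer $\ell\ge N\max_{p\in P}|p|$ such that each lattice $\Lambda\cap V$, for $V\in\mathcal V$, has a basis of vectors of norm at most $\ell$. Then every point of $V$ is within distance $\ell$ of $\Lambda\cap V$. Call $v$ *short* if $v\in\Lambda$ and $|v|\le\ell$. The vectors $Ne_i$ and $Np$, for $p\in P$, are short.

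There are finitely many short vectors. By (T) and the choice of $N$, we can therefore compute an integer $\kappa\geq 1$ with the following property.

> **(T′)** Let $S\subseteq P$ or $S=\{Ne_1,Ne_2,Ne_3\}$. If no element of $S$ is broken in $B(u,\kappa)$, then no short vector in $\operatorname{span}_{\mathbb R}S$ is broken at $u$.

Put
$$\mu=2\kappa+t+2r+N,\qquad M=\mu+N+2\ell,\qquad b=M+\kappa,\qquad R=b+M+\ell.$$

Fix $x\in X[P,R]$. We show that either $x$ lies in some $Y_L$, or some $Y_L$ contains an aperiodic configuration. Write
$$\nabla f=(\partial_{Ne_1}f,\partial_{Ne_2}f,\partial_{Ne_3}f),\qquad g=\nabla x,\qquad D=\{z:g(z)\ne0\}.$$
The points of $D$ are the *defects* of $x$.

### 3.2 The geometry of defects

**Lemma 5.** There is a partition $D=\bigsqcup_{V\in\mathcal V}D_V$, with possibly empty parts, that has the following properties.

**(a)** If $z\in D_V$ and $v\in V$ is short, then $\partial_vx=0$ on $B(z,M)$, $g(z+v)=g(z)$, and $z+v\in D_V$.

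**(b)** If $z\in D_V$, $z'\in D_{V'}$, and neither of $V,V'$ contains the other, then
$$\operatorname{dist}(z-z',\,V+V')>\mu+N.$$

*Proof.* For $z\in D$, let
$$S(z)=\{p\in P:\partial_px=0\text{ on }B(z,b)\},\qquad W(z)=\operatorname{span}_{\mathbb R}S(z).$$
The set $S(z)$ is nonempty because $R\ge b$. We first note that
$$z,z'\in D,\ \ |z-z'|\le M\quad\Longrightarrow\quad W(z)+W(z')\ne\mathbb R^3. \tag{1}$$
Indeed, no element of $S(z)\cup S(z')$ is broken in $B(z,\kappa)$. If these vectors spanned $\mathbb R^3$, then (T′) would give $g(z)=0$. Taking $z'=z$ in (1) shows that $W(z)\in\mathcal V$.

*Edges.* Call $z$ a *$p$-point* if $z\in D$ and $S(z)=\{p\}$. This property depends only on the pattern of $x$ on $B(z,b+\ell)$. If $z$ is a $p$-point, then $\partial_px=0$ on all of $B(z,R)$, since some element of $P$ has this property and only $p$ can. As $R\ge b+2\ell$, the points $z\pm p$ are again $p$-points. Hence all points of $z+\mathbb Zp$ are $p$-points. We call the real line $z+\mathbb Rp$ a *$p$-edge*. We claim that
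$$\text{for }p\ne q,\text{ a }p\text{-edge and a }q\text{-edge are at distance greater than }M. \tag{2}$$
Otherwise there would be a $p$-point $z$ and a $q$-point $z'$ with $|z-z'|\le M+\ell=R-b$. Then $B(z',b)\subseteq B(z,R)$, so $p\in S(z')=\{q\}$, a contradiction.

*Labels.* Let $z\in D$. If the affine space $z+W(z)$ contains a $p$-edge, give $z$ the label $\mathbb Rp$. There is at most one such $p$, by (2), because non-parallel lines in a plane meet. If $z+W(z)$ contains no edge, then $W(z)$ is a plane, and we give $z$ the label $W(z)$. In both cases the label is contained in $W(z)$. Let $D_V$ be the set of defects with label $V$.

*Proof of (a).* Since $v\in W(z)$, (T′) gives $\partial_vx=0$ on $B(z,b-\kappa)=B(z,M)$. As $M\geq N$, it follows that $g(z+v)=g(z)$. So $z'=z+v$ is a defect. It remains to compare the labels of $z$ and $z'$.

If $z$ is a $p$-point, then $v\in\Lambda\cap\mathbb Rp\subseteq\mathbb Zp$, so $z'$ is a $p$-point too. Otherwise $W(z)$ is a plane, and $W(z')\subseteq W(z)$ by (1). If $W(z')=W(z)$, then $z'+W(z')=z+W(z)$ and the labels agree. If $W(z')$ is a line, then $z'+W(z')$ is an edge contained in $z+W(z)$, so both points have label $W(z')$.

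*Proof of (b).* We first show that two defects $z,z'$ with $|z-z'|\le M$ have labels one of which contains the other.

If the label of one of them, say $z$, is a plane, then it equals $W(z)$. By (1) it contains $W(z')$, and hence the label of $z'$.

Suppose instead that the labels are distinct lines $\mathbb Rp$ and $\mathbb Rq$. By (1), $W=W(z)+W(z')$ is a plane. There is a $p$-edge in $z+W$ and a $q$-edge in $z'+W$. After translation by $z-z'$, the second meets the first. This contradicts (2).

Now suppose that the inequality in (b) fails. Then some point of $z+V$ is within distance $\mu+N$ of some point of $z'+V'$. So some point of $z+(\Lambda\cap V)$ is within distance $\mu+N+2\ell=M$ of some point of $z'+(\Lambda\cap V')$. By (a), these two points are defects with labels $V$ and $V'$. This contradicts what we just proved. ∎

Suppose that a plane $L$ occurs as a label. Any label $V'\not\subseteq L$ would satisfy $L+V'=\mathbb R^3$, contradicting (b). There are therefore only two cases.

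### 3.3 Case I: all labels lie in one plane $L\in\mathcal L$

We show that $x\in Y_L$. Let $H$ be a union of $t$ consecutive $L$-layers, and let $D'$ be the set of defects within distance $\kappa$ of $H$. For every $u\in\mathbb Z^3$ we have $\operatorname{dist}(u,L)\le|h_L(u)|$, because $h_L$ has a nonzero integer coefficient. Hence any $z,z'\in D'$ satisfy
$$\operatorname{dist}(z-z',L)\le2\kappa+t\le\mu.$$
By Lemma 5(b), at most one line occurs as a label in $D'$. So some $p\in P\cap L$ belongs to the label of every point of $D'$.

Let $u\in H$. If $B(u,\kappa)$ contains a defect, then $\partial_{Np}x(u)=0$ by Lemma 5(a). If it does not, then $\partial_{Np}x(u)=0$ by (T′). Thus $x\in Y_L$.

### 3.4 Case II: all labels are lines, and they span $\mathbb R^3$

Write $D_p=D_{\mathbb Rp}$ and $P_0=\{p\in P:D_p\ne\emptyset\}$. We construct an aperiodic configuration in some $Y_L$.

**Step 1: integrating each family of defects.** For $p\in P_0$, let $g_p=\mathbf 1_{D_p}\,g$. By Lemma 5(a), $g_p$ is invariant under translation by $Np$.

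The components of $g$ satisfy $\partial_{Ne_i}g^j(u)=\partial_{Ne_j}g^i(u)$. This identity involves only the points $u$, $u+Ne_i$ and $u+Ne_j$. By Lemma 5(b), all defects among these points have the same label. So $g_p$ satisfies the same identities.

View each coset of $\Lambda$ as a cubic grid. The identities say that the signed sum of $g_p$ around each elementary square vanishes, so its sum along a path depends only on the endpoints. Hence there is a function $f_p:\mathbb Z^3\to\mathbb Z$ with $\nabla f_p=g_p$. We are free to add a $\Lambda$-periodic function to $f_p$.

**Step 2: normalizing.** For $q\in P_0\setminus\{p\}$ and $z\in D_q$, define the slab
$$\Sigma_p(z)=\{u\in\mathbb R^3:\operatorname{dist}(u-z,\ \mathbb Rp+\mathbb Rq)\le\mu\}.$$
By Lemma 5(b), $g_p$ vanishes at all lattice points within distance $N$ of this slab. Two lattice points of the slab that are congruent modulo $\Lambda$ can be joined by a walk with steps $\pm Ne_i$ that stays within distance $N$ of the segment between them. So $f_p$ takes the same value at both points. Also, every real ball of radius $\mu$ meets every coset of $\Lambda$ in $\mathbb Z^3$. Thus $f_p$ agrees on the lattice points of $\Sigma_p(z)$ with a unique $\Lambda$-periodic function.

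Two non-parallel slabs contain a common ball of radius $\mu$, so they give the same periodic function. Since $P_0$ spans $\mathbb R^3$, the slabs $\Sigma_p(z)$ for a fixed $p$ are not all parallel. Two parallel slabs can therefore be compared through a third one. Hence all these slabs give the same periodic function. Subtracting it from $f_p$, we obtain
$$f_p=0\ \text{ on }\ \Sigma_p(z)\cap\mathbb Z^3,\quad\text{for every }z\in D\setminus D_p. \tag{3}$$

We have $\nabla\partial_{Np}f_p=\partial_{Np}g_p=0$, so $\partial_{Np}f_p$ is $\Lambda$-periodic. It vanishes on each slab $\Sigma_p(z)$, by (3) and because the slab is invariant under translation by $p$. Hence it vanishes everywhere, and $f_p$ has period $Np$.

**Step 3: each family is valid on its own.** The function
$$c=x-\sum_{p\in P_0}f_p$$
satisfies $\nabla c=0$, so it is $\Lambda$-periodic. We claim that $c+f_p\in X$ for each $p\in P_0$, and that $c\in X$.

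Let $z\in D_p$. By (3), every $f_q$ with $q\neq p$ vanishes on $B(z,\mu)$. So $c+f_p=x$ on this ball. Since $\mu\ge2r+N$, the function $c+f_p$ shows an allowed pattern on every window whose center is within distance $r+N$ of $D_p$.

Suppose that $u$ is farther than $r+N$ from $D_p$. Then $\nabla(c+f_p)=g_p$ vanishes on $B(u,r+N)$, so the windows centered at $u$ and at $u\pm Ne_i$ show the same pattern. Walk from $u$ towards $D_p$ by such steps, and stop on first coming within distance $r+N$ of $D_p$. The pattern never changes, and the last one is allowed. Thus $c+f_p\in X$.

By (3), $c$ agrees with $c+f_p$ on some ball of radius $\mu\ge r+N$. Since $c$ is $\Lambda$-periodic, all its window patterns occur in this ball. So $c\in X$.

**Step 4: cutting out wedges.** Choose linearly independent $p,q,s\in P_0$ and points $z_p\in D_p$, $z_q\in D_q$, $z_s\in D_s$. Define linear coordinates by
$$u=\alpha(u)p+\beta(u)q+\gamma(u)s.$$
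Lemma 5(b) gives $\gamma(z_p)\ne\gamma(z_q)$. Exchanging $p$ and $q$ if necessary, assume $\gamma(z_p)<\gamma(z_q)$.

The planes $\{\gamma=\gamma(z_q)\}$ and $\{\beta=\beta(z_s)\}$ are the middle planes of $\Sigma_p(z_q)$ and $\Sigma_p(z_s)$. They divide $\mathbb R^3$ into four open wedges. By Lemma 5(b), $z_p$ is at distance greater than $N$ from both planes. Let $U_p$ be the wedge containing $z_p$, and put
$$\varphi=\mathbf 1_{U_p}\,f_p.$$
This function has period $Np$. It is nonzero, because $\nabla\varphi(z_p)=g(z_p)\ne0$.

If a window is not contained in one of the four wedges, then its convex hull meets one of the two planes. As $\mu\ge2r$, the window then lies in the corresponding slab, where $f_p=0$. So on every window, $c+\varphi$ coincides with $c$ or with $c+f_p$. Therefore $c+\varphi\in X$.

In the same way, let $U_q$ be the wedge containing $z_q$ that is cut out by $\{\gamma=\gamma(z_p)\}$ and $\{\alpha=\alpha(z_s)\}$. Then $\psi=\mathbf 1_{U_q}f_q$ is nonzero, has period $Nq$, and satisfies $c+\psi\in X$. By construction:

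- on the support of $\varphi$, $\gamma$ is bounded above and $\beta$ is bounded on one side;
- on the support of $\psi$, $\gamma$ is bounded below and $\alpha$ is bounded on one side.

**Step 5: pasting.** Let $L=\mathbb Rp+\mathbb Rq$, so that $h_L$ is proportional to $\gamma$. Translate $\psi$ by a large positive multiple of $Ns$, so that no $t$ consecutive $L$-layers meet both supports. This translation fixes $c$ and preserves the listed properties of $\psi$. Put
$$y=c+\varphi+\psi.$$
On any $t$ consecutive $L$-layers, $y$ coincides with $c+\varphi$ or with $c+\psi$. These belong to $X$ and have periods $Np$ and $Nq$ respectively. Hence $y\in Y_L$.

Suppose that $y$ has a period $v$. Replacing $v$ by $Nv$, assume $v\in\Lambda$. Then the function
$$\chi=\partial_v\varphi=-\partial_v\psi$$
is invariant under translation by $Nq$. Fix $u\in\mathbb Z^3$. Since $\beta$ is bounded on one side on the support of $\varphi$, there is $k\in\mathbb Z$ such that $u+kNq$ and $u+v+kNq$ both lie outside that support. So $\chi(u)=\chi(u+kNq)=0$.

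Thus $v$ is a period of both $\varphi$ and $\psi$, and their supports are invariant under $\mathbb Zv$. These supports are nonempty, so the bounds in Step 4 force $\alpha(v)=\beta(v)=\gamma(v)=0$. This contradicts $v\neq0$. Hence $y$ is aperiodic, and Proposition 4 is proved. ∎

## 4. Layered configurations

Fix $L\in\mathcal L$ and write $Y=Y_L$. We prove two statements.

**Lemma 6.** From $X$, $P$ and $L$ one can compute an integer $R_L$ and a finite set $F_L$ of nonzero vectors such that, if $X=X[P,R_L]$, then every configuration of $Y$ has a period in $F_L$.

**Lemma 7.** If $Y$ is not uniformly periodic, then it contains an effectively aperiodic configuration.

### 4.1 Blocks and gaps

Change the basis of $\mathbb Z^3$ so that $h_L$ is the third coordinate. This distorts distances by at most a computable factor, so it does not affect either lemma. Vectors of height $0$ are called *horizontal* and are identified with elements of $\mathbb Z^2$. A configuration $y$ is a sequence of layers $y_i\in A^{\mathbb Z^2}$, for $i\in\mathbb Z$.

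A *block* is a sequence of $t-1$ consecutive layers. Membership in $Y$ is a shift-invariant condition on each group of $t$ consecutive layers. This gives the following rule.

> **Splicing.** Let $y,y'\in Y$. If the block of $y$ starting at height $i$ equals the block of $y'$ starting at height $j$, then the sequence $\dots,y_{i-2},y_{i-1},y'_j,y'_{j+1},\dots$ belongs to $Y$.

Let $Q=\{Np:p\in P\cap L\}\subset\mathbb Z^2$. Compute $m_1\ge1$ such that $m_1\mathbb Z^2\subseteq\mathbb Zp+\mathbb Zq$ for all distinct $p,q\in Q$. Put $m_k=k!\,m_1$.

A layer is *$k$-flat* if it is invariant under $m_k\mathbb Z^2$. A $k$-flat layer is also $(k+1)$-flat. The number of blocks made of $k$-flat layers is at most
$$K_k=|A|^{(t-1)m_k^2}.$$
We call a layer *flat* if it is $1$-flat, and *rough* otherwise.

Every layer of a configuration of $Y$ has a period in $Q$. By the choice of $m_1$, a rough layer has exactly one, which we call its *direction*.

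A *gap* is a pair of heights $i<j$ such that $y_i$ and $y_j$ are rough with different directions, and all layers strictly between them are flat. The definition of $Y$ gives $j-i\ge t$. So the block starting at height $i+1$ consists of flat layers. We call it the *gap block*. There is a gap between any two rough layers with different directions.

We also have the following fact.

> **(G)** If $y\in Y$ has no period in $m_kQ$, then it has two layers that are not $k$-flat and have different directions.

Indeed, if all layers that are not $k$-flat had the same direction $p$, then $m_kp$ would be a period of every layer.

### 4.2 Proof of Lemma 6

Take $F_L=m_1Q$. Suppose that some configuration of $Y$ has no period in $F_L$. We find a configuration of $Y$ that breaks every vector of $P$ in one ball, whose radius $R_L$ is computable from $X$, $P$ and $L$. This gives $X\ne X[P,R_L]$, as required.

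By (G), some configuration of $Y$ has a gap. Choose $y\in Y$ and a gap $i<j$ of $y$ with $j-i$ as small as possible. The blocks lying strictly between heights $i$ and $j$ are pairwise distinct, since otherwise splicing would shorten the gap. Hence
$$t\le j-i\le K_1+t.$$

Let $p$ and $q$ be the directions of $y_i$ and $y_j$. The rough layer $y_i$ breaks some $a\in\{m_1e_1,m_1e_2\}$ at a point $u\in\mathbb Z^2$, and hence at every point of $u+\mathbb Zp$. Likewise, $y_j$ breaks some $a'\in\{m_1e_1,m_1e_2\}$ at every point of some set $u'+\mathbb Zq$. Since $m_1\mathbb Z^2\subseteq\mathbb Zp+\mathbb Zq$, we may assume $|u-u'|\le m_1$. Put $z=(u,i)$. Below, "near" means within a distance computable from $X$, $P$ and $L$.

Let $s\in Q\setminus\{p\}$. Then $a\in\mathbb Zp+\mathbb Zs$, and $p$ is not broken in $y_i$. By (T), $s$ is broken near $z$. The same argument in the layer $y_j$ shows that $p$ is broken near $(u',j)$, and hence near $z$. By (T) again, every vector of $P\cap L$ is broken near $z$.

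Now let $s\in P\setminus L$. Choose $s'=\pm s$ with $0<h_L(s')<t$. The point $z+s'$ lies in a flat layer, so $\partial_ay(z+s')=0\ne\partial_ay(z)$. Thus $\partial_a\partial_{s'}y(z)\ne0$, and $s'$ is broken at $z$ or at $z+a$. So $s$ is broken near $z$. ∎

### 4.3 Proof of Lemma 7

By (G), for each $n\geq 1$ there is $x^n\in Y$ with two layers that are not $n$-flat and have different directions. Call the direction of the lower layer $p$ and that of the upper layer $q$. Let $C^-$ and $C^+$ be the gap blocks of the lowest and the highest gap between these two layers. The two gaps may coincide. Then:

- from the lower layer to the end of $C^-$, every layer is flat or has period $p$;
- from the start of $C^+$ to the upper layer, every layer is flat or has period $q$.

There are finitely many possibilities for $(p,q,C^-,C^+)$, and a choice that works for $n$ also works for all smaller indices. So we may assume that this tuple does not depend on $n$.

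**Claim.** There is $y^+\in Y$, with the block $C^+$ starting at height $0$, such that:

**(i)** every horizontal $v\notin\mathbb Rq$ is broken at a point of nonnegative height whose norm is bounded by a computable function of $v$;

**(ii)** for some $w\in\mathbb Z^3\setminus\{0\}$, the function $\partial_wy^+$ vanishes at all sufficiently large heights.

*Proof.* Let $Z$ be the compact set of all $y\in Y$ that have $C^+$ starting at height $0$. Since $C^+$ is flat, $Z$ is invariant under horizontal translations by $m_1\mathbb Z^2$. Call a height $j\ge0$ *good* for $y$ if each of $y_0,\dots,y_j$ is flat or has period $q$. For each $k\geq1$, consider the following closed condition on $y\in Z$.

> $(E_k)$ There is a good height $j\le K_k+t$ such that $y_j$ breaks $m_ke_1$ or $m_ke_2$ at a point of $\mathbb Z^2$ of norm at most $m_1+\dots+m_k$.

We show that $(E_1),\dots,(E_n)$ can be satisfied together, for every $n$.

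A vertical translate of $x^n$ gives a configuration $y\in Z$ and a good height $j$ such that $y_j$ is not $n$-flat. Among all such pairs $(y,j)$, choose one with $j$ minimal. The blocks lying within the heights $[0,j)$ are pairwise distinct. Otherwise splicing would reduce $j$, while keeping the block at height $0$ and keeping the chosen layer at a good height.

For $k\le n$, let $j_k$ be the least nonnegative height of a layer of $y$ that is not $k$-flat. Then $j_1\le\dots\le j_n\le j$, so these heights are good. The blocks within $[0,j_k)$ are distinct and $k$-flat, so $j_k\le K_k+t$.

Call $u\in\mathbb Z^2$ a *$k$-mark* if the layer $y_{j_k}$ breaks $m_ke_1$ or $m_ke_2$ at $u$. There are $k$-marks for every $k\le n$. For $k<n$, every $(k+1)$-mark is within distance $m_{k+1}$ of a $k$-mark:

- If $j_k=j_{k+1}$, this follows from (T).
- If $j_k<j_{k+1}$, then $y_{j_k}$ is $(k+1)$-flat. So the nonempty set of $k$-marks is invariant under $m_{k+1}\mathbb Z^2$.

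Starting from an $n$-mark $u_n$, choose successively $k$-marks $u_k$ with $|u_k-u_{k+1}|\le m_{k+1}$. Translate $y$ by an element of $m_1\mathbb Z^2$ so that $|u_1|\le m_1$. Then $(E_1),\dots,(E_n)$ hold.

By compactness, some $y\in Z$ satisfies every $(E_k)$. These conditions imply (i). Indeed, let $v\notin\mathbb Rq$ be horizontal and put $k=|\det(v,q)|$. Then $m_k\mathbb Z^2\subseteq k\mathbb Z^2\subseteq\mathbb Zv+\mathbb Zq$. The layer given by $(E_k)$ is rough and lies at a good height, so it has period $q$. By (T), it breaks $v$ within a computable distance of the origin.

It remains to arrange (ii). If $y$ has finitely many gaps at positive heights, then all its sufficiently high layers are flat or have one fixed direction $s\in Q$. Take $y^+=y$ and $w=m_1s$.

Otherwise, only finitely many heights are good. Above all of them, two different gaps have the same gap block, starting at heights $a<a'$, say. Keep the layers below height $a$, and from there on repeat $y_a,\dots,y_{a'-1}$ forever. The result $y^+$ lies in $Y$, by repeated splicing and because $Y$ is closed. The layers at heights that were good are unchanged, so $y^+$ lies in $Z$ and satisfies every $(E_k)$. Take $w=(0,0,a'-a)$. This proves the Claim. ∎

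The same argument with heights reversed gives $y^-\in Y$ with the block $C^-$ ending at height $0$. It breaks every horizontal $v\notin\mathbb Rp$ at a point of nonpositive height and computably bounded norm.

Splice $y^-$ to $x^1$ along $C^-$, and splice the result to $y^+$ along $C^+$. We obtain a configuration $y\in Y$ that contains translates of the lower half of $y^-$ and the upper half of $y^+$. Construct $y'\in Y$ in the same way, but with $y^-$ first translated by $m_1q$. This translation fixes $C^-$.

No nonzero vector is parallel to both $p$ and $q$. So $y$ and $y'$ both break every nonzero horizontal vector within a computable distance of the origin. They agree at all sufficiently large heights. They are distinct, because $m_1q$ is broken in the lower half of $y^-$.

The vector $w$ from (ii) is not a period of both $y$ and $y'$. If $w$ is horizontal, it is a period of neither. If it is not horizontal, two configurations with period $w$ that agree at all large heights are equal. Exchanging the names of $y$ and $y'$ if necessary, assume $\partial_wy\ne0$.

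By (ii), the support of $\partial_wy$ contains a point $z$ of maximal height. For every $v$ of positive height,
$$\partial_w\partial_vy(z)=\partial_wy(z+v)-\partial_wy(z)\ne0.$$
So $v$ is broken at $z$ or $z+w$, and $-v$ is broken at $z+v$ or $z+w+v$. Thus every non-horizontal $v$ is broken within distance $|z|+|w|+|v|$ of the origin. Hence $y$ is effectively aperiodic. ∎

## 5. Proof of Theorem 1 and consequences

We use two elementary facts.

First, from a finite set $F$ of nonzero vectors one can compute a frame that contains an integer multiple of each element of $F$. To do so, add $e_1,e_2,e_3$ to $F$ and take a nonzero common multiple in each parallel class. We say that such a frame *absorbs* $F$. A configuration with a period in $F$ then has a period in the frame.

Second, let $\Phi$ be a given condition on finitely many coordinates. The statement "every $x\in X$ satisfies $\Phi$" is semidecidable. Indeed, by compactness it holds if and only if, for some sufficiently large $n$, every pattern on $B(0,n)$ whose windows are all allowed satisfies $\Phi$. In particular, the statement $X=X[P,R]$ is semidecidable.

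### Proof of Theorem 1(1)

For each frame $P$, let $R^*(P)$ be the maximum of the number $R(X,P)$ from Proposition 4 and the numbers $R_L$, $L\in\mathcal L$, from Lemma 6. Run the tests for $X=X[P,R^*(P)]$ in parallel over all frames. When one succeeds, halt and output $F=\bigcup_{L\in\mathcal L}F_L$.

Suppose that the test succeeds for $P$. By Lemma 6, every configuration of every $Y_L$ has a period in $F$. In particular, no $Y_L$ contains an aperiodic configuration. Proposition 4 then gives
$$X=X[P,R(X,P)]\subseteq\bigcup_{L\in\mathcal L}Y_L.$$
So $X$ is uniformly periodic and the output is correct.

Conversely, suppose that $X$ is uniformly periodic. Let $P$ absorb a finite set of periods witnessing this. Then $X=X[P,R]$ for every $R$, so the algorithm halts. ∎

### Proof of Theorem 1(2)

Assume that $X$ is not uniformly periodic. Write $X_P=X[P,R(X,P)]$.

**Case 1: some $X_P$ is not uniformly periodic.** In both alternatives of Proposition 4, one of the finitely many subshifts $Y_L$ is not uniformly periodic. Lemma 7 gives an effectively aperiodic configuration in $X$.

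**Case 2: every $X_P$ is uniformly periodic.** Each $X_P$ is an SFT computable from $P$, and the algorithm of part (1) halts on it. We can therefore compute a sequence of frames $P_1,P_2,\dots$ such that:

- $P_k$ absorbs the set of nonzero vectors of norm at most $k$;
- every configuration of $X_{P_k}$ has a period in $P_{k+1}$.

Call $z$ a *$k$-center* of $x\in X$ if every vector of $P_k$ is broken somewhere in $B(z,R(X,P_k))$. Thus $x$ has a $k$-center if and only if $x\notin X_{P_k}$.

A configuration with a $(k+1)$-center has no period in $P_{k+1}$, so it also has a $k$-center. The configurations of $X$ with a $(k+1)$-center at the origin form a compact set. Hence there is $\delta_k$ such that all of them have a $k$-center in $B(0,\delta_k)$. This property of $\delta_k$ is semidecidable, so a suitable $\delta_k$ can be computed from $k$.

Fix $n$. Since $X$ is not uniformly periodic, $X\ne X_{P_n}$. So some $x\in X$ has an $n$-center $z_n$. Choose successively $k$-centers $z_k$ of $x$ with $|z_k-z_{k+1}|\le\delta_k$, and translate $x$ so that $z_1=0$. For every $k\le n$, the resulting configuration has a $k$-center in $B(0,\delta_1+\dots+\delta_{k-1})$.

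By compactness, some $x\in X$ has this property for all $k$. Let $0<|v|\le k$. Some multiple of $v$ lies in $P_k$. By (T), $x$ breaks $v$ within distance
$$\rho(k)=\delta_1+\dots+\delta_{k-1}+R(X,P_k)+\max_{p\in P_k}|p|$$
of the origin. The function $\rho$ is computable, so $x$ is effectively aperiodic. ∎

### Proof of Corollary 2

By Theorem 1(2), $X$ has no aperiodic configuration if and only if it is uniformly periodic. By Theorem 1(1), this is a $\Sigma^0_1$ property. So AD lies in $\Pi^0_1$.

Hardness is known [CH], and we recall a proof. Nonemptiness of $\mathbb Z^2$ SFTs is $\Pi^0_1$-complete [B]. Given a $\mathbb Z^2$ SFT $T$, extend its configurations constantly in the third direction and take the product with $\{0,1\}^{\mathbb Z^3}$. The resulting SFT has an aperiodic configuration if and only if $T\ne\emptyset$. ∎

### Sharpness

Uniform periodicity of an effective subshift is an arithmetical property. It says that, for some finite $F$, no pattern of the subshift breaks every vector of $F$. If Theorem 1(2) held for all sofic $\mathbb Z^3$ subshifts, or for all $\mathbb Z^4$ SFTs, then AD would be arithmetical for that class. This would contradict the $\Sigma^1_1$-completeness results of [CH]. So the dichotomy extends to neither class.

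### An application to slopes

A rational line through the origin is a *slope* of a subshift if it is the span of the periods of one of its configurations. Jeandel and Vanier conjectured that, for $d\geq3$, the sets of slopes of $\mathbb Z^d$ SFTs are the $\Sigma^0_2$ sets (see [MV]). For $d=3$, the realization was proved in [MV] and the upper bound in [GHV]. The reduction used there now gives the upper bound for $d=4$.

**Corollary 8.** The set of slopes of a $\mathbb Z^4$ SFT is $\Sigma^0_2$.

*Proof.* Let $v$ be a primitive vector, and change basis so that $v=e_4$. For $m\ge1$, the configurations with period $me_4$ form a $\mathbb Z^3$ SFT $T_m$ over $A^m$, computable from $v$ and $m$. If such a configuration has a period $(u,k)$ with $u\in\mathbb Z^3\setminus\{0\}$, then it also has the period $(mu,0)$. So all its periods are parallel to $v$ exactly when it is aperiodic as an element of $T_m$. Hence $\mathbb Rv$ is a slope if and only if some $T_m$ contains an aperiodic configuration. By Corollary 2, this is a $\Sigma^0_2$ condition. ∎

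## 6. Proof of Theorem 3

Call an operator $\Delta=\partial_{p_1}\cdots\partial_{p_k}$, with $k\geq1$ and all $p_i\ne0$, a *difference product*. Call a subshift *annihilated* if one difference product sends all its configurations to $0$. The empty subshift is annihilated. Suppose that $X$ is not annihilated. We show that it contains an aperiodic configuration.

Let $(Z_i)$ be a chain of non-annihilated subshifts of $X$. For each difference product $\Delta$, the sets
$$\{x\in Z_i:\Delta x(0)\ne0\}$$
are compact and nested, and they are nonempty by shift-invariance. So they have a common point. Hence $\bigcap_iZ_i$ is not annihilated. By Zorn's lemma, $X$ contains a subshift $Z$ that is minimal among its non-annihilated subshifts.

For $p\ne0$, let $O_p=\{x\in Z:\partial_px\ne0\}$. This set is open in $Z$ and shift-invariant. Suppose that its closure is a proper subshift of $Z$. By minimality, the closure is annihilated by some $\Delta$. The rest of $Z$ is annihilated by $\partial_p$. Then $\partial_p\Delta$ annihilates all of $Z$, a contradiction.

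So every $O_p$ is dense in the nonempty compact space $Z$. By Baire's theorem, $\bigcap_{p\ne0}O_p$ is nonempty, and its elements are aperiodic. This proves the first assertion.

For the second, suppose that $\partial_{p_1}\cdots\partial_{p_k}$ annihilates $X$. Since $\partial_{-p}f(u)=-\partial_pf(u-p)$, we may assume that every $p_i$ is lexicographically negative. Put $C=\sum_i|p_i|$. Expanding the product expresses $x(u)$, for every $x\in X$, as a fixed integer combination of values of $x$ at lexicographically earlier points of $B(u,C)$.

A pattern of $X$ on a cube of side $n$ is therefore determined by its values at those points $u$ for which $B(u,C)$ is not contained in the cube. There are at most $2dCn^{d-1}$ such points. Hence
$$\mathcal N_X(n)\le|A|^{2dCn^{d-1}},\qquad\text{so}\qquad h_{d-1}(X)\le2dC\log|A|<\infty.\qquad∎$$
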